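# Exact Threshold and Trajectory of Topological Unwinding in an Exciton-Polariton Condensate Array

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations show that an array of exciton-polariton condensates can pass from the $\pi$-state to the zero-state by collective phase unwinding when the pump is strong enough. Here we prove this transition and find its threshold from the generalized Gross-Pitaevskii equation. We take the lattice and the gain saturation to be weak, allow any interaction energy, and consider states with the mirror symmetries of the lattice. Superpositions of the two states then obey a closed pair of equations. The $\pi$-state loses stability to a uniform seed at a blueshift of $1.59E_0$, where $E_0$ is the zone-edge kinetic energy. Below this value both states attract nearby superpositions. Above it, almost every superposition converges to the zero-state under the full equation. We also locate the topological defects that remove the phase.

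## Introduction

Polariton condensates in a periodic potential can occupy the zero-state at the centre of the Brillouin zone or the $\pi$-state at its edge. Lai *et al.* [1] observed both and found that the dominant one changes with the pump. Lyu *et al.* [2] explained this switching as a collective process. In their simulations of the generalized Gross-Pitaevskii equation (gGPE) [3], a sufficiently dense $\pi$-state becomes unstable, develops zeros and ends in the zero-state. A spontaneous jump to the ground state had also appeared in the simulations of Ma *et al.* [4].

The analytical theory has not reached this transition. Few-harmonic models describe oscillations between the two band-edge states [4] and the bifurcation of current-carrying states [5]. Soliton perturbation theory describes the decay of one isolated node [6,7]. Averaging has been applied to damped periodic waves of the nonlinear Schrödinger (NLS) equation [8,9] and to recurrences of the focusing equation [10]. To our knowledge, there is neither a formula for the critical density in ref. [2] nor a proof that the zero-state is reached.

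In this paper we give both in a controlled limit. We start from the doubly periodic NLS solutions of Akhmediev, Eleonskii and Kulagin [11,12], which interpolate between the two states. We average the gain and loss over them in closed form and determine the fate of every resulting orbit above threshold. We then show that the gGPE follows these orbits although it crosses infinitely many resonances.

## Results and Discussion

**Model.** On a ring with an even number $N$ of cells, the gGPE is

$$i\hbar\Psi_t=\Big[-\frac{\hbar^2}{2m^*}\partial_x^2+V_0\cos\frac{2\pi x}{d}+g|\Psi|^2+\frac{i\hbar}{2}\big(P-\gamma-\eta|\Psi|^2\big)\Big]\Psi .\tag{1}$$

We measure length in $d/\pi$, energy in $E_0=\hbar^2\pi^2/(2m^*d^2)$ and time in $\hbar/E_0$. With $|\psi|^2=g|\Psi|^2/(2E_0)$,

$$i\psi_t=-\psi_{xx}+2|\psi|^2\psi+\varepsilon\big[U\cos2x+i(n-|\psi|^2)\big]\psi ,\tag{2}$$

where

$$\varepsilon=\frac{\hbar\eta}{g},\qquad \varepsilon U=\frac{V_0}{E_0},\qquad 2n=\frac{g(P-\gamma)}{\eta E_0}.$$

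Thus $2nE_0$ is the blueshift of a uniform condensate. We fix $N$, $U$ and $n>0$ and take $\varepsilon>0$ small. A state is called *symmetric* if it is even and $2\pi$-periodic. This class is invariant under Eq. (2). Distances are measured in $H^1$.

Let $K$ and $E$ be the complete elliptic integrals with parameter $m\in[0,1)$. Put $p=K/\pi$, $k'=\sqrt{1-m}$ and $k=(1-k')/(1+k')$. At $\varepsilon=0$ the $\pi$-states are

$$\Phi_m(x)=p(1-k')\,\mathrm{sn}\big(p(1+k')(x+\tfrac\pi2)\,\big|\,k^2\big).\tag{3}$$

They change sign from cell to cell. For $U>0$ their density peaks at the potential maxima, as in ref. [2]. Define

$$u=p^2E/K,\quad r=p^2(2-m)-2u,\quad y=u^2-p^4(1-m),\quad v=\tfrac43(ur-y).\tag{4}$$

The density $\Phi_m^2$ has mean $r$ and variance $v$. Gain balances loss when $n$ equals

$$n_\pi(m)=r+v/r .$$

We write $m_n$ for the unique solution of $n_\pi(m)=n$.

**Mode transition under constant pump.** Consider the superposition

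$$\psi=\Phi_m+i\sqrt a\tag{5}$$

of a $\pi$-state and a uniform component. We call $(a,m)$ a *seed*. At $\varepsilon=0$ this state beats periodically, up to a global phase. Its orbit and the phase rotations fill a torus $\mathbb T(a,m)$. The $\pi$-state is $(a,m)=(0,m_n)$ and the zero-state is $(n,0)$.

Let $\bar\rho=a+r$ be the mean density, and set

$$S(m)=\frac{1-E/K}{m},\qquad m_t=\frac{am}{a+p^2(1-m)},\qquad \vartheta=p^2m\,[S(m)-S(m_t)].$$

A prime will denote the derivative with respect to $\tau=\varepsilon t$. Averaging Eq. (2) over the torus gives (Methods)

$$\bar\rho'=2\big[(n-\bar\rho)\bar\rho-v-4a\vartheta\big],\tag{6}$$

$$a'=\frac{2a}{u}\Big[(n-\bar\rho)(u-\vartheta)+\tfrac23(u+7a)\vartheta+\tfrac23ur-2y\Big].\tag{7}$$

No expansion in the density or in harmonics is involved.

At $a=0$ we have $\vartheta=r/2$. A small uniform component on the $\pi$-state therefore grows as $a\propto e^{2\Gamma\tau}$, with

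$$\Gamma(m)=\frac vr-r+\frac vu .\tag{8}$$

Inserting Eq. (4) shows that $\Gamma=0$ exactly when

$$m^2EK=4(2-m)\big[E^2-(1-m)K^2\big].\tag{9}$$

**Theorem.**

1. *For small $\varepsilon$, Eq. (2) has a steady $\pi$-state $\Phi_{m_n}+O(\varepsilon)$ and a steady zero-state $\sqrt n+O(\varepsilon)$.*
2. *Equation (9) has exactly one root $m_c$ in $(0,1)$. Put $n_c=n_\pi(m_c)$. If $n<n_c$, both states are attracting fixed points of Eqs. (6) and (7). If $n>n_c$, every orbit with $a>0$ and $0<m<1$ tends to the zero-state.*
3. *For almost every seed and every $T$, solutions of Eq. (2) that start on $\mathbb T(a,m)$ stay within $o(1)$ of $\mathbb T(a(\tau),m(\tau))$ for $0\le\tau\le T$, as $\varepsilon\to0$.*
4. *Let $n>n_c$. For almost every seed there are $D_0,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every symmetric state within $D_0$ of $\mathbb T(a,m)$ converges exponentially to the zero-state, up to a global phase. The basin of the zero-state is open among all states on the ring.*

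Part 4 includes seeds arbitrarily close to the $\pi$-state as well as arbitrarily large ones. Solving Eq. (9) with the expansions of $K$ and $E$ about $m=1$ gives $m_c\simeq0.9871$ and $n_c\simeq0.795$. The critical pump is therefore

$$P_c\simeq\gamma+1.59\,\frac{\eta E_0}{g}.\tag{10}$$

**Transition mechanism.** In Eq. (8), $v/r-r=n-2r$ is negative. It is the gain left to a uniform wave after saturation by the $\pi$-state. The positive term $v/u$ arises because the interaction pushes the seed onto the nodes, where the gain is unsaturated. The threshold is where the second effect overtakes the first.

The defects can be located exactly. Each beating solution has the form $[Q(x,t)+i\delta(t)]e^{i\phi(t)}$ with $Q$ and $\delta$ real. It can vanish only when $\delta=0$, which happens twice per beat. At those instants $Q$ oscillates in space about $\pm\sqrt a$ with amplitude $\sqrt{a+p^2}-\sqrt{a+p^2(1-m)}$. Zeros appear if

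$$\sqrt a<\sqrt{a+p^2}-\sqrt{a+p^2(1-m)},\tag{11}$$

and are absent if the inequality is reversed.

While Eq. (11) holds, each cell has one phase slip per half beat, which flips the phase step across the cell between $\pm\pi$. These zeros are nondegenerate in the $(x,t)$ plane, so they persist in the solutions of part 3. Since $a\to n$ and $m\to0$, the slips stop after a finite slow time, and the phase steps then decay.

In a symmetric state the slips occur in mirror pairs, so the total winding number is zero whenever it is defined. The theorem nevertheless gives a change of winding number. Take a seed in part 4 that satisfies Eq. (11), and start at an instant with $\delta=0$. The state is then a real function $Q$ with $N$ simple zeros. For $\beta>0$, the state $Q-i\beta Q_x$ has no zeros and winds $N/2$ times. For small $\beta$ it lies in the open basin of the zero-state. Hence, for $n>n_c$ and $\varepsilon$ small enough, an open set of states with winding number $N/2$, as close to the $\pi$-state as we like, unwinds completely.

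**Mode switching.** In physical units the seed intensity grows at the rate $(P-\gamma)\Gamma/n$. The ratio $\Gamma/n$ tends to $-1/3$ at weak pump and to $+1/3$ at strong pump. Above $P_c$, a small seed needs a time of about $n\ln(1/a)/[(P-\gamma)\Gamma]$ to take over.

Two limits check Eqs. (6) and (7). At low density they reduce to two-mode competition,

$$a'=2a(n-a-2r),\qquad r'=2r(n-2a-\tfrac32r).$$

For well-separated solitons with $a\gg p^2(1-m)$ they give $a'=\tfrac43a(n-a)$. This is the single-soliton decay law [6,7], with $a$ proportional to the squared velocity.

For the parameters of ref. [2], Eq. (10) gives $P_c\approx1.7\ \mathrm{ps}^{-1}$. The pulsed simulations there, with $V_0\approx0.12E_0$, show the transition for mean pumps above about $3\ \mathrm{ps}^{-1}$. A higher value is expected when the seed has only a finite time to grow. However, those parameters give $\varepsilon\approx1.1$, so this comparison is an extrapolation.

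**Conclusion.** For weak lattice and saturation, the transition found numerically in ref. [2] is a theorem about the gGPE, with an exact threshold and an explicit trajectory. Gain saturation alone drives it, without energy relaxation or single-particle transitions.

The result has three limits. We do not estimate $\varepsilon_0$, and we do not treat deep lattices or pulsed pumps. We do not claim that generic noise follows this route, since it can also excite in-phase oscillations and current states [4,5]. Finally, stability below $n_c$ is shown only against seeds of the form (5).

## Methods

**Exact beating solutions.** We use the solutions of refs. [11,12] in the following form. Put

$$\alpha_1=a,\qquad \alpha_2=a+p^2(1-m),\qquad \alpha_3=a+p^2,$$

and let $A,B,C$ be their elementary symmetric polynomials. Let

$$\delta_t=-4\Pi,\qquad (s_1)_t=4\delta s_2s_3\ \text{(and cyclically)},\qquad \Pi=s_1s_2s_3,$$

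with $\delta(0)=\sqrt a$ and $s_i(0)=\sqrt{\alpha_i-a}$. Then $s_i^2=\alpha_i-z$, where $z=\delta^2$. Define

$$\sigma=A-3z,\qquad \mu=2A-4z,\qquad b=A^2-4B+2Az-3z^2,$$
$$W(Q)=Q^4-2\sigma Q^2-8\Pi Q+b .$$

The roots of $W$ are $\pm s_1\pm s_2\pm s_3$ with an even number of minus signs. Each root solves

$$Q_t=2\delta(Q^2-\sigma).\tag{12}$$

Let $Q(x,t)$ solve Eq. (12) with $Q(x,0)=\Phi_m$. Then $(Q_x^2-W)_t=8\delta Q\,(Q_x^2-W)$. Since $Q_x^2=W$ initially, it holds for all $t$, and $Q$ oscillates between the roots $-s_1\pm(s_3-s_2)$. Differentiation gives

$$Q_{xx}=2Q^3-2\sigma Q-4\Pi .\tag{13}$$

Equations (12) and (13) are the imaginary and real parts of Eq. (2) at $\varepsilon=0$ for $\psi=(Q+i\delta)e^{-i\int\mu\,dt}$.

The equation for $z$ is $z_t^2=64z\Pi^2$, with $\Pi^2=C-Bz+Az^2-z^3$. Its solution is

$$\frac{(\alpha_3-a)z}{\alpha_3-z}=a\,\mathrm{sn}^2\big(4p\sqrt{\alpha_2}\,t+\mathrm{const}\,\big|\,m_t\big).\tag{14}$$

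In terms of the arithmetic-geometric mean, the beat frequency is

$$\Omega=4p\,\mathrm{AGM}\big(\sqrt{\alpha_2},\sqrt{(1-m)\alpha_3}\big).$$

In particular, $\Omega>0$ and $\partial_a\Omega>0$.

**Averaged equations.** Let $\rho=|\psi|^2$, and let $q_j$ be the spatial mean of $Q^j$. Brackets denote the mean over space and over one beat. The density $\bar\rho=q_2+z$ is conserved, and Landen's transformation at $t=0$ gives $\bar\rho=a+r$. With $X=a+u$, we have

$$A=\bar\rho+2X,\qquad C=a(X^2+ar-y).$$

The spatial means of $Q_{xx}$ and $(QQ_x)_x$ vanish, so

$$q_3=\sigma q_1+2\Pi,\qquad 3q_4=4\sigma q_2+12\Pi q_1-b .$$

The energy $H=\langle|\psi_x|^2+\rho^2\rangle$ is therefore

$$H=\tfrac13(2A\bar\rho+A^2-4B)=\bar\rho^2+e,\qquad e=4ur-v .$$

The spatial mean of $\rho^2$ is $2A\bar\rho-H-4(A-X)z+4z^2+4\Pi q_1$.

Three identities handle the time averages. First, Eq. (12) gives $(q_1)_t=4\delta(z-X)$. Integrating by parts with $\Pi=-\delta_t/4$,

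$$\langle\Pi q_1z^j\rangle=\frac{\langle z^{j+1}(z-X)\rangle}{2j+1}.$$

Second, $\langle z_{tt}\rangle=0$ gives $4\langle z^3\rangle=3A\langle z^2\rangle-2B\langle z\rangle+C$. Third,

$$\frac{d}{dt}\frac{z_t}{\alpha_3-z}=32\Big[a\alpha_2-Az+2z^2+p^2m\frac{(\alpha_3-a)z}{\alpha_3-z}\Big].$$

Averaging this with Eq. (14) and $\langle\mathrm{sn}^2\rangle=S(m_t)$ gives

$$Y:=\langle Az-2z^2\rangle=a(X+r-\vartheta).$$

It follows that

$$\langle\rho^2\rangle=2A\bar\rho-H-4Y=\bar\rho^2+v+4a\vartheta .$$

Next, $\mathrm{Re}(i\psi_t\psi^*)=\mu\rho+z(2\rho-\mu)+4\Pi Q$. The same identities give

$$\begin{aligned}G:=\langle\rho\,\mathrm{Re}(i\psi_t\psi^*)\rangle&=\big\langle2(A-z)\rho^2-\mu z\bar\rho+4\Pi(A-2z)q_1+8\Pi^2\big\rangle\\&=2A\langle\rho^2\rangle+\tfrac83C-4\big(A-\tfrac43X\big)Y .\end{aligned}$$

The lattice conserves $\bar\rho$ and changes $H$ by a total time derivative, so it drops out on average. The gain and loss give

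$$\bar\rho'=2\big(n\bar\rho-\langle\rho^2\rangle\big),\qquad H'=2\big[n(H+\langle\rho^2\rangle)-G\big].$$

The first equation is Eq. (6). Together they give

$$\tfrac18e'=(n-\bar\rho)(ur+a\vartheta)-Xv-\tfrac{14}3Xa\vartheta+\tfrac23a(ur+y).\tag{15}$$

Equation (16) below implies $de/dr=4u$. Thus $a'=\bar\rho'-e'/(4u)$, which is Eq. (7).

**Inequalities for the elliptic integrals.** Put $\xi=r/u$, $Z=ur/y$ and $h=ur+y$. Here $y=2m^2(1-m)p^4\,dS/dm>0$.

**Lemma 1.** *For $0<m<1$:*

(a) *$r$, $\xi$ and $n_\pi$ increase from $0$ to $\infty$, and $v<r^2$.*

(b) *$\max\{1,\xi,\tfrac23(1+\xi)\}<Z<1+\xi$.*

(c) *$\Gamma$ has one zero $m_c$. It is negative below $m_c$ and positive above.*

(d) *$n_\pi-3\Gamma$ is strictly increasing.*

*Proof.* Let a dot denote $m(1-m)p^2\,d/dm$. The standard derivatives of $K$ and $E$ give

$$\dot r=h,\qquad \dot u=\tfrac12y,\qquad \dot y=uy+(u^2-y)r,\qquad \dot v=2ry,\tag{16}$$

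$$\dot\xi=u\xi\Big(1+\frac{2-\xi}{2Z}\Big),\qquad \dot Z=u\Big(1+\frac\xi2+\xi Z-Z^2\Big).$$

As $m\to0$, $\Phi_m$ becomes a cosine, so $v\sim r^2/2$ and $Z=1+\tfrac38\xi+o(\xi)$. We have $Z>1$ because $v$ is a variance, and $Z>\xi$ because $u^2>y$.

(a) The bound $Z>\xi$ gives $\dot\xi>0$. The derivative of $r^2-v$ is $2ur^2>0$, so $v<r^2$. Hence $\dot n_\pi=h+2y-vh/r^2>0$. The limits follow from Eq. (4).

(b) The two remaining bounds hold for small $m$. On the line $Z=1+\xi$ we have $\dot Z=-u\xi/2<0<\dot\xi$. On the line $Z=\tfrac23(1+\xi)$ with $Z\ge1$,

$$\dot Z-\tfrac23\dot\xi=\frac{u(3Z^3-3Z^2-5Z+6)}{6Z}>0 .$$

So neither line can be reached.

(c) $\Gamma$ has the sign of $Z-Z_*$, where $Z_*=4(1+\xi)/(4+\xi)$. This difference is negative for small $m$ and positive for $\xi\ge2$. Its derivative equals a smooth multiple of itself plus

$$\frac{3u\xi(\xi+2)}{2(4+\xi)^2(1+\xi)}\,(3\xi^2+4\xi-8).$$

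After multiplication by a positive integrating factor, $Z-Z_*$ thus first decreases and then increases. It has exactly one zero.

(d) The derivative of $n_\pi-3\Gamma$ is $u^2$ times

$$4\xi+\tfrac83(1-Z^{-2})-2\xi^2(2Z+1)Z^{-2},$$

which increases with $Z$. Insert the three lower bounds of (b), for $\xi\le\frac12$, $\frac12\le\xi\le2$ and $\xi\ge2$. The results are

$$4\xi-6\xi^2,\qquad \frac{(2-\xi)(12\xi^2+23\xi-10)}{6(1+\xi)^2},\qquad \frac23-\frac8{3\xi^2}.$$

Each is nonnegative on its range. ∎

**Phase portrait.** The main step is to exclude a persistent mixture of the two states.

**Lemma 2.** *If Eqs. (6) and (7) have a fixed point with $a>0$ and $m>0$, then $n<n_c$.*

*Proof.* We first bound $\vartheta$. The function $S$ is the Gauss ratio $\frac12F(\frac12,\frac32;2;m)/F(\frac12,\frac12;1;m)$. It is therefore an integral of $(1-\kappa m)^{-1}$ against a positive measure on $0\le\kappa\le1$ [13]. Substituting $s=p^2(1-m)/(1-\kappa m)$ gives

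$$\vartheta=\int\frac{dM(s)}{a+s},$$

with a positive measure $M$ on $s>0$ that does not depend on $a$.

Expand $\vartheta$ at $a=0$ and $a=\infty$, using $S=\frac12+\frac m{16}+\dots$ and $2m(1-m)\,dS/dm=1-2S+mS^2$. This gives

$$\int\frac{dM}{s^2}=\frac{r^2+4h}{16(u^2-y)},\quad \int\frac{dM}{s}=\frac r2,\quad \int dM=\frac y2,\quad \int s\,dM=\frac{uh}4 .$$

So $0<\vartheta\le r/2$. Jensen's inequality gives

$$\big[a+\tfrac12u(1+Z)\big]\vartheta\ge y/2 .\tag{17}$$

Put $\Delta=(r/2-\vartheta)/a\ge0$. Chebyshev's integral inequality, for the measure $dM/s$ and the functions $1/s$ and $s/(a+s)$, gives

$$\Delta\le\vartheta\,\frac{r^2+4h}{8r(u^2-y)} .$$

We claim that

$$\tfrac23(2y-ur)\Delta\le\tfrac53r\vartheta .\tag{18}$$

For $Z\ge2$ the left side is not positive. For $Z<2$ it is at most

$$r\vartheta\,\frac{(2-Z)(\xi+4+4/Z)}{12(Z-\xi)} .$$

Lemma 1(b) gives $2-Z<2(Z-\xi)$ and $\xi+4+4/Z<10$, which proves Eq. (18).

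Now take a fixed point. Equation (6) gives $n-\bar\rho=(v+4a\vartheta)/(a+r)$. Since $0<v<r^2$,

$$0<n-n_\pi=a+a\,\frac{4\vartheta-v/r}{a+r}<a\Big(1+\frac{4\vartheta}r\Big).\tag{19}$$

Insert this value of $n-\bar\rho$ in the bracket of Eq. (7) and multiply by $a+r$. The result is

$$0=ur\Gamma+aF,$$
$$F=\tfrac{14}3(a+r+u)\vartheta-4\vartheta^2+\tfrac23ur-2y-\tfrac23(2y-ur)\Delta .$$

By $4\vartheta^2\le2r\vartheta$ and Eq. (18),

$$F-\frac{ur}3\Big(1+\frac{4\vartheta}r\Big)\ge\big(\tfrac{14}3a+r+\tfrac{10}3u\big)\vartheta-\frac y2\big(4-\tfrac23Z\big).$$

The right side is nonnegative. This is immediate if $Z\ge6$. Otherwise it follows from Eq. (17), because $4-\frac23Z<\frac{14}3$ and

$$r+\tfrac{10}3u-\tfrac12u(1+Z)\big(4-\tfrac23Z\big)=u\big[(1+\xi-Z)+\tfrac13(Z-1)^2\big]>0 .$$

With Eq. (19) we obtain $0<n-n_\pi<-3\Gamma$. Thus $\Gamma<0$, and $m<m_c$ by Lemma 1(c). Lemma 1(d) then gives $n<n_\pi-3\Gamma<n_c$. ∎

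*Proof of part 2.* Both $e$ and the right side of Eq. (15) are $m^2$ times analytic functions. The vector field is therefore analytic on $a\ge0$, $0\le m<1$, and both axes are invariant. From $0\le v+4a\vartheta\le\bar\rho^2$,

$$2\bar\rho(n-2\bar\rho)\le\bar\rho'\le2\bar\rho(n-\bar\rho).$$

Every nonzero forward orbit thus stays in a compact set away from the origin.

At the zero-state, $\vartheta\sim ur/(2X)$ and $y\sim ur$ as $m\to0$. Equation (15) becomes $e'\sim-2ne$, and $\bar\rho$ relaxes at the rate $2n$. So the zero-state is always a sink.

At the $\pi$-state the eigenvalues are $2\Gamma$ and $-2r\,dn_\pi/dr<0$. It is a sink for $n<n_c$. For $n>n_c$ it is a saddle whose stable manifold is the axis $a=0$.

Let $n>n_c$. By Lemma 2 there is no interior fixed point, and hence no periodic orbit. By the Poincaré-Bendixson theorem, the limit set of an interior orbit contains the zero-state or the saddle. If it contained the saddle, it would contain another point of the axis $a=0$, together with its backward orbit. That orbit tends to the origin or to $m=1$, which is impossible. So the orbit tends to the zero-state. ∎

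**Passage through resonances.** Harmonics of the beat can resonate with higher modes, so the averaging needs justification. We use the transversality idea of two-frequency averaging [14] and three known facts about Eq. (2) at $\varepsilon=0$.

- There are real-analytic Birkhoff coordinates $(w_k)_{k\in\mathbb Z}$ on $2\pi$-periodic $H^1$ functions, with norm $\|w\|^2=\sum(1+k^2)|w_k|^2$, in which $i\,dw_k/dt=\omega_kw_k$. The bounded sequence $\omega_k-k^2$ depends analytically on the actions $|w_j|^2$. A global phase rotates all $w_k$ equally. The coordinate $w_k$ vanishes exactly when the $k$th gap of the Zakharov-Shabat operator is closed [15,16].
- Even states are those with $w_{-k}=w_k$, up to fixed phase factors [17].
- For a finite-gap state, $\omega_k-\omega_j$ is twice the increment of the quasi-energy between gaps $j$ and $k$ [18].

For the state (5), the Zakharov-Shabat operator is $i\sigma_3\partial_x+\sigma_1\Phi_m-\sigma_2\sqrt a$, where $\sigma_j$ are the Pauli matrices. Its square splits into

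$$-\partial_x^2+\Phi_m^2\pm\partial_x\Phi_m+a .$$

By Landen's transformation, $\Phi_m^2\pm\partial_x\Phi_m$ are translates of the one-gap Lamé potential $p^2m[2\,\mathrm{sn}^2(px|m)-1]$. The spectrum of the square is thus $[\alpha_1,\alpha_2]\cup[\alpha_3,\infty)$, and only the gaps $0,\pm1$ are open. The closed gaps lie at points $\nu_k>\alpha_3$, with $\nu_k-a$ independent of $a$.

So $\mathbb T(a,m)$ is a Birkhoff torus of the symmetric class, with $\omega_1-\omega_0=\Omega$. Because $\Omega\ne0$, the actions $I=(|w_0|^2,|w_1|^2)$ are local coordinates equivalent to $(\bar\rho,H)$ and to $(a,m)$.

The quasi-energy is

$$\Theta(\nu)=\int_{\alpha_3}^\nu\frac{(2\nu^2-A\nu+Y)\,d\nu}{\sqrt{\nu\prod_i(\nu-\alpha_i)}} .$$

Indeed, $\Theta\sim2\nu$ at infinity, and the definition of $Y$ makes the gap integrals vanish. For $k\ge2$ put

$$\varrho_k=\frac{\omega_k-\omega_0}{\Omega}=1+\frac{2\Theta(\nu_k)}{\Omega}.$$

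Differentiate $2\Theta/\Omega$ with respect to $a$, at fixed $m$ and $\nu-a$. Its periods are constant, so the derivative is a single-valued odd function on the elliptic curve. It vanishes at the fixed branch points $\alpha_i$, has at most a simple pole at the moving branch point $\nu=0$, and grows as $4\nu\,\partial_a\Omega^{-1}$. Hence

$$\partial_a\varrho_k=4\,(\partial_a\Omega^{-1})\sqrt{\frac{\prod_i(\nu_k-\alpha_i)}{\nu_k}} .\tag{20}$$

On compact sets of seeds this is bounded away from zero, uniformly in $k$.

**Lemma 3.** *For almost every seed and every $T$, the following holds for all small $D_0\ge0$. Symmetric solutions that start within $D_0$ of $\mathbb T(a,m)$ stay within $O(D_0)+o(1)$ of $\mathbb T(a(\tau),m(\tau))$ for $\tau\le T$, as $\varepsilon\to0$.*

*Proof.* *Exceptional seeds.* Fix $T$ and a compact set of interior seeds. For a large integer $L$, call a seed *bad* if, for some $k\ge2$, $|l|\le L$ and $\tau\le T$,

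$$|\varrho_k-l|<L^{-8}\quad\text{and}\quad|\varrho_k'|<L^{-8}.$$

Only $k^2=O(L)$ can contribute, so there are $O(L^{3/2})$ pairs $(k,l)$, and $\varrho_k''=O(L)$. A bad orbit therefore spends a time at least of order $L^{-9/2}$ in the strip $|\varrho_k-l|<3L^{-8}$. By Eq. (20) the strip has area $O(L^{-8})$.

The flow distorts area by a bounded factor. Fubini's theorem then bounds the measure of the bad seeds by $O(L^{3/2}L^{-8}L^{9/2})=O(L^{-2})$. By the Borel-Cantelli lemma, almost every seed is good for all large $L$. Fix such a seed, with averaged orbit $\bar I(\tau)$.

*Error estimate.* Let $\phi$ be the phase of $w_1$ relative to $w_0$. Let $\zeta_k$, for $k\ge2$, be $w_k$ with the phase of $w_0$ removed. By phase invariance, Eq. (2) becomes

$$I'=f,\qquad \phi'=-\frac{\omega_1-\omega_0}{\varepsilon}+O(1),\qquad \zeta_k'=-i\,\frac{\omega_k-\omega_0}{\varepsilon}\zeta_k+j_k .$$

The functions $f$ and $j$ of $(I,\phi,\zeta)$ are analytic and bounded near the orbit, and do not depend on $\varepsilon$.

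While the solution stays near the orbit, the quantities $I$, $\|\zeta\|^2$ and

$$R_{kl}=\omega_k-\omega_0-l(\omega_1-\omega_0)$$

are Lipschitz in $\tau$, uniformly in $\varepsilon$. Pass to a subsequence $\varepsilon\to0$ along which they converge. In the limit, put $D=|I-\bar I|+\|\zeta\|$.

Since $\omega_1\ne\omega_0$, integration by parts replaces $f(I,\phi,0)$ by its mean over $\phi$. That mean is the vector field of Eqs. (6) and (7). Thus $I'=\bar I'+O(D)$ almost everywhere.

For $|l|\le L$, both $R_{kl}$ and $R_{kl}'$ differ from their values on the averaged orbit by $O(LD)$. While $D<L^{-10}$, they cannot vanish together, because the seed is good. A Lipschitz function has zero derivative almost everywhere on its zero set. So each $R_{kl}$ vanishes only on a null set of times.

Now expand $j(I,\phi,0)=\sum_lj_l(I)e^{il\phi}$. The harmonics with $|l|>L$ have total norm $O(e^{-cL})$ for some $c>0$. Each remaining term $\zeta_k^*j_{kl}e^{il\phi}$ in $(\|\zeta\|^2)'$ rotates at the rate $R_{kl}/\varepsilon$. Integration by parts on the intervals where $R_{kl}\ne0$ shows that its integral tends to zero. The sum over $k$ converges uniformly, because $j_l(I)$ ranges over a compact set. Therefore

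$$(\|\zeta\|^2)'\le\mathrm{const}\,\big(\|\zeta\|^2+e^{-cL}\|\zeta\|\big).$$

Gronwall's inequality gives $D=O(D_0+e^{-cL})$ as long as $D<L^{-10}$. For $D_0>0$, choose $L$ with $e^{-cL}\approx D_0$. Then $D=O(D_0)\ll L^{-10}$, so the bound holds up to $T$. For $D_0=0$, let $L\to\infty$. ∎

The case $D_0=0$ is part 3.

**Steady states and capture by the zero-state.** To prove part 1, consider functions that are even about $0$ and odd about $\pi/2$. At $\varepsilon=0$, the linearization at $\Phi_m$ acts on the imaginary part as $L_-=-\partial_x^2+2\Phi_m^2-\mu$ and on the real part as $L_-+4\Phi_m^2$.

Since $\Phi_m$ has no zero in $(-\pi/2,\pi/2)$, $L_-$ is nonnegative with kernel spanned by $\Phi_m$. The second operator is therefore invertible. After fixing the phase, the only solvability condition is $\langle(n-\rho)\rho\rangle=0$. At $\varepsilon=0$ it reads $n=n_\pi(m)$, which has a simple root. The implicit function theorem gives the $\pi$-state. The same argument for even $\pi$-periodic functions near $\sqrt n$ gives the zero-state $\psi_0$.

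**Lemma 4.** *For small $\varepsilon$, the zero-state exponentially attracts a neighbourhood of $\{\sqrt n\,e^{i\theta}\}$ on the $N$-cell ring. The size of this neighbourhood does not depend on $\varepsilon$.*

*Proof.* Let $\rho_0=|\psi_0|^2=n+O(\varepsilon)$, and let $c_0$ be the phase gradient of $\psi_0$. The continuity equation $(\rho_0c_0)_x=\varepsilon\rho_0(n-\rho_0)$ and evenness show that $c_0$ and its derivative are $O(\varepsilon^2)$. The ratio $\chi=\psi/\psi_0$ obeys

$$\chi_t=\frac i{\rho_0}(\rho_0\chi_x)_x-2c_0\chi_x-(2i+\varepsilon)\rho_0(|\chi|^2-1)\chi .$$

Write $\chi=\beta e^{i\varphi}$, with $\varphi$ periodic and of mean $\bar\varphi$. Define

$$\mathcal E=\int\big[\rho_0|\chi_x|^2+\rho_0^2(\beta^2-1)^2\big]dx,\qquad \mathcal N=\int\rho_0(\beta^2-1)(\varphi-\bar\varphi)\,dx .$$

For small $\mathcal E$ we have $\beta=1+O(\sqrt{\mathcal E})$ and $\mathcal N=O(\mathcal E)$. The terms in $\chi_t$ proportional to $i$ conserve $\mathcal E$ exactly. The others give

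$$\mathcal E_t=-4\varepsilon\int\big[n^2\beta_x^2+n^3(\beta^2-1)^2\big]dx+\varepsilon\,O(\varepsilon+\sqrt{\mathcal E})\,\mathcal E .$$

The polar equations are

$$(\rho_0\beta^2)_t=-2(\rho_0\beta^2\varphi_x)_x-2\rho_0c_0(\beta^2)_x-2\varepsilon\rho_0^2\beta^2(\beta^2-1),$$
$$\varphi_t=\frac{(\rho_0\beta_x)_x}{\rho_0\beta}-\varphi_x^2-2c_0\varphi_x-2\rho_0(\beta^2-1).$$

Integration by parts gives

$$\mathcal N_t\ge2\int\big[n\varphi_x^2-n\beta_x^2-n^2(\beta^2-1)^2\big]dx-O(\varepsilon+\sqrt{\mathcal E})\,\mathcal E .$$

Here we have dropped the leading contribution of $\bar\varphi_t$, which is a positive square. Hence

$$(\mathcal E-\varepsilon n\mathcal N)_t\le-\varepsilon n\,\mathcal E$$

whenever $\varepsilon$ and $\mathcal E$ lie below fixed constants. This estimate extends from smooth data to $H^1$ by density. So $\mathcal E$ decays exponentially. Since $\bar\varphi_t=O(\sqrt{\mathcal E})$, $\chi$ tends to a constant phase. ∎

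*Proof of part 4.* By part 2, there is a time $T$ at which $\mathbb T(a(T),m(T))$ lies inside the neighbourhood of Lemma 4. By Lemma 3, so does the solution, once $D_0$ and $\varepsilon$ are small. Lemma 4 then gives convergence. The basin is open because solutions depend continuously on their initial data over finite times. ∎
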